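\documentclass[11pt,british,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{babel,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\newcommand{\SP}{\operatorname{\textsl{Sp}}}
\newcommand{\SO}{\operatorname{\textsl{SO}}}
\newcommand{\Un}{\operatorname{\textsl{U}}}
\newcommand{\sP}{\operatorname{\mathfrak{sp}}}
\newcommand{\LC}{\nabla^{\textup{LC}}}
\newcommand{\Nt}{\tilde\nabla}
\newcommand{\cL}{\mathcal L}
\newcommand{\inp}[2]{\langle #1,#2\rangle}
\newcommand{\detc}{\quad\text{etc.}}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[An inversion formula for intrinsic torsion]
{An inversion formula for the intrinsic torsion of almost
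quaternion-Hermitian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
  Mart\'\i n Cabrera and Swann expressed each component of the intrinsic
  torsion of an almost quaternion-Hermitian manifold through a triple of
  three-forms built from the local K\"ahler forms.  We give a short proof
  of their theorem, with all its constants.  The proof rests on an
  inversion formula that is the same in every dimension and needs no
  decomposition into irreducible modules.  The Nijenhuis tensors and the
  criteria for HKT and QKT connections follow from the same calculation.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
\label{sec:introduction}

A Riemannian manifold of dimension $4n$ is almost quaternion-Hermitian when
its structure group is reduced to $\SP(n)\SP(1)$, one of the holonomy
groups found by Berger~\cite{Berger}.  Locally it carries orthogonal almost
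complex structures $I$, $J$, $K$ that multiply like the unit quaternions,
with K\"ahler forms $\omega_I$, $\omega_J$, $\omega_K$.  The intrinsic
torsion~$\xi$ measures how far the Levi-Civita connection is from
preserving the reduction.  Swann~\cite{Swann} split $\xi$ into six
components, and Mart\'\i n Cabrera~\cite{MC-aqh} described the resulting
classes of manifolds using covariant derivatives.

Exterior derivatives are easier to compute.  Hitchin~\cite{Hitchin} proved
that the three K\"ahler forms are parallel once they are closed, and
Mart\'\i n Cabrera~\cite[\S4]{MC-special} showed that their exterior
derivatives always determine their covariant derivatives.  The definitive
result is due to Mart\'\i n Cabrera \& Swann~\cite{MCS-torsion} and concerns
the three-form
\begin{equation*}
  \beta_I = Jd\omega_J + Kd\omega_K
\end{equation*}
and its cyclic permutations.  Each $\beta_A$ has type $(2,1)+(1,2)$
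for~$A$; the three forms obey no other algebraic constraint; they determine
the covariant derivatives of the K\"ahler forms; and they give each of the
six components of~$\xi$ by an explicit formula.  See \cite[\S5,
Propositions 4.3 and~5.3]{MCS-torsion}, and \cite{MCS-twistor} for a later
application.

The argument in \cite{MCS-torsion}, which is the only proof of the full
result known to us, decomposes first and inverts afterwards.  It takes
descriptions of the six components derived from~\cite{MC-aqh}, and the
splitting of the Gray-Hervella modules under $\SP(n)\Un(1)$
from~\cite{MCS-aH}.  Each component is substituted into a twelve-term cyclic
sum for~$\beta_I$, and the resulting equations are solved.  A separate
calculation supplies the covariant derivatives and the type of~$\beta_A$.

Here we invert first.  The covariant derivatives of $I$, $J$, $K$ are
equivalent to three one-forms $b_I$, $b_J$, $b_K$ with values in
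quaternionic Hermitian matrices.  For a three-form $\psi$, let $R_A\psi$ be
the quaternionic Hermitian part, in $Y$ and~$Z$, of $\psi(AX,Y,AZ)$.  We
show that
\begin{equation}
  \label{eq:intro}
  b_I = R_J(Jd\omega_J + Kd\omega_K) - R_I(Id\omega_I).
\end{equation}
This requires the evaluation of a single three-term cyclic sum,
Lemma~\ref{lem:key}.  The same lemma gives the type and the independence of
the~$\beta_A$.  The formul\ae\ for the components are then projections and
traces of identities already in hand, and the descriptions of the
components are proved along the way.  We quote only the definition of
intrinsic torsion and the standard decompositions needed to name its
components.

Two ideas are taken from \cite{MCS-aH}, as recalled in
\cite[\S4]{MCS-torsion}.  The trace and the trace-free part of $b_A$
correspond to the tensors $\lambda_A$ and~$\alpha_A$ introduced there, and
the use of sums and differences of these tensors to separate the
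$\SP(1)$-types of~$\xi$ is also found there.  We keep the two parts
together, which is why $n$ does not appear in~\eqref{eq:intro}.  The trace
of~\eqref{eq:intro} is the formula for $\lambda_I$ in
\cite[Proposition~4.3(iii)]{MCS-torsion}.  For $n=1$ the $b_A$ are ordinary
one-forms and the inversion is well known; recent accounts are
\cite{Bhoja-K,Fowdar-SE}.  Our contribution is Lemma~\ref{lem:key} and the
proof built on it.

After fixing notation in \S\ref{sec:notation}, we introduce the $b_A$
in~\S\ref{sec:intrinsic} and prove \eqref{eq:intro}
in~\S\ref{sec:exterior}.  The six components are found
in~\S\ref{sec:components}; Theorems \ref{thm:inversion}
and~\ref{thm:components} together are the result described above.  Finally,
\S\ref{sec:consequences} recovers some further results
of~\cite{MCS-torsion}, none of which is needed for the main proof.

\section{Definitions and notation}
\label{sec:notation}

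Our conventions are those of~\cite{MCS-torsion}.  Let $M$ be an almost
quaternion-Hermitian $4n$-manifold with metric $g=\inp\cdot\cdot$.  Fix a
local adapted basis $I,J,K$, so that $K=IJ=-JI$, and put
$\omega_A(X,Y)=\inp X{AY}$.  The letters $A$ and $B$ range over $I,J,K$, and
`etc.'\ indicates cyclic permutation of $I,J,K$.  We sum over repeated
indices of an orthonormal basis~$e_i$.

For $G\subset\SO(4n)$ closed and connected, a $G$-structure has a unique
$G$-connection $\LC+\zeta$ with each $\zeta_X$ orthogonal to the Lie algebra
of~$G$; the tensor $\zeta$ is its \emph{intrinsic
torsion}~\cite{Salamon-book}.  We regard it as an element of
$T^*M\otimes\Lambda^2T^*M$ by $\zeta(X,Y,Z)=\inp Y{\zeta_XZ}$.  For
$G=\SP(n)\SP(1)$ it is denoted by~$\xi$.

On covariant tensors, $A_{(i)}$ replaces the $i$th argument $X_i$ by
$-AX_i$.  We write $A_{(ij)}=A_{(i)}A_{(j)}$, and $A$ for the product of all
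the~$A_{(i)}$.  The quaternion identities give two rules.  Firstly,
$I_{(ij)}$, $J_{(ij)}$, $K_{(ij)}$ are commuting involutions, each the
product of the other two.  Secondly, $A_{(13)}$ commutes with $A_{(23)}$ and
anticommutes with $B_{(23)}$ for $B\ne A$.  The cyclic sum over the
arguments of a $(0,3)$-tensor is written $\Alt$, so
$d\omega_A=\Alt\LC\omega_A$.  For a three-form $\psi$ we put
$\Lambda_A\psi=\frac12\psi(\cdot,Ae_i,e_i)$.  We also use the one-forms
\begin{equation*}
  \lambda_I(X) = \tfrac1{2n}\inp{\LC_X\omega_J}{\omega_K}
  = \tfrac1{4n}\inp{(\LC_XJ)e_i}{Ke_i},\detc
\end{equation*}

Let $E$ and $H$ be the standard representations of $\SP(n)$ and $\SP(1)$.
Identifying real modules with their complexifications, we have $T^*M=EH$.
For $n>1$ there are the standard decompositions \cite{Salamon-book,Swann}
\begin{gather}
  \label{eq:EL2}
  E\otimes\Lambda^2_0E = \Lambda^3_0E+K+E,\\
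  \label{eq:L3}
  \Lambda^3T^*M = (\Lambda^3_0E+E)S^3H+(K+E)H,\\
  \label{eq:six}
  T^*M\otimes(\sP(n)+\sP(1))^\perp = (\Lambda^3_0E+K+E)(S^3H+H).
\end{gather}
Here the module $K$ has highest weight $(2,1,0,\dots,0)$, and
$\Lambda^3_0E=0$ when $n=2$.  Superscripts $(3)$, $(K)$, $(E)$ denote the
$\SP(n)$-isotypic parts of a tensor belonging to $\Lambda^3_0E$, $K$,~$E$.
Every algebraic operator below commutes with $\SP(n)$, and so with these
projections.  For $V=3,K,E$, we write $\xi^{(V)}=\xi_{V3}+\xi_{VH}$
according to the two summands of $S^3H+H$ in~\eqref{eq:six}.

On $(0,3)$-tensors put
\begin{equation*}
  \cL_A=A_{(12)}+A_{(13)}+A_{(23)},\qquad \cL=\cL_I+\cL_J+\cL_K.
\end{equation*}
The element $A\in\sP(1)$ acts as $A_{(1)}+A_{(2)}+A_{(3)}$, whose square is
$2\cL_A-3$.  Hence $\cL_A=1$ on the space $\Lambda_A^{\{2,1\}}$ of real
three-forms of type $(2,1)+(1,2)$ for~$A$, and $\cL_A=-3$ on those of type
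$(3,0)+(0,3)$.  Moreover, $2\cL-9$ is the Casimir operator, equal to
$-k(k+2)$ on~$S^kH$.  Thus $\cL=3$ on tensors of type $H$, $\cL=-3$ on
tensors of type $S^3H$, and the $H$-part of a $(0,3)$-tensor $\zeta$ is
$\zeta_H=\frac16(3+\cL)\zeta$.

\section{The intrinsic torsion via symmetric tensors}
\label{sec:intrinsic}

Let $W=T^*M\otimes\Lambda^2E$ be the space of $(0,3)$-tensors that are
symmetric in the last two arguments and fixed by each $A_{(23)}$.  For
$w\in W$ we write $w(X,Y,Z)=\inp Y{w(X)Z}$.  Then $w(X)$ is a symmetric
endomorphism commuting with $I,J,K$, that is, a quaternionic Hermitian
matrix.  In particular, $\dim W=4n\cdot n(2n-1)$.  Define
\begin{equation*}
  h\zeta(X,Y,Z)=\tfrac18\sum_{q=1,I,J,K}
  \bigl(\zeta(X,qY,qZ)+\zeta(X,qZ,qY)\bigr),
  \qquad R_A=hA_{(13)}.
\end{equation*}
The map $h$ is a projection onto $W$ and satisfies $hB_{(23)}=h$, so
\begin{equation}
  \label{eq:signs}
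  R_AA_{(23)}=R_A,\qquad R_AB_{(23)}=-R_A\quad(B\ne A).
\end{equation}
With $\tr w=w(\cdot,e_i,e_i)$, we have $\tr R_A\psi=2A\Lambda_A\psi$ for any
three-form~$\psi$.

The space $T^*M\otimes\Lambda^2T^*M$ is the orthogonal sum of the four joint
eigenspaces of the $A_{(23)}$.  The corresponding projections are
\begin{gather*}
  \pi_0=\tfrac14(1+I_{(23)}+J_{(23)}+K_{(23)}),\\
  \pi_I=\tfrac14(1+I_{(23)}-J_{(23)}-K_{(23)}),\detc,
\end{gather*}
and the image of $\pi_0$ is $T^*M\otimes\sP(n)$.  The involution $A_{(13)}$
interchanges $W$ with the image of~$\pi_A$.  Indeed, it changes the
eigenvalues in the required way, and an $A$-invariant bilinear form $\phi$
is skew exactly when $\phi(\cdot,A\cdot)$ is symmetric.  Since
$R_A=R_A\pi_A$ by~\eqref{eq:signs}, we obtain
\begin{equation}
  \label{eq:coordinates}
  \pi_A=A_{(13)}R_A,\qquad R_AB_{(13)}w=\delta_{AB}w\quad(w\in W).
\end{equation}
We call $R_I\zeta$, $R_J\zeta$, $R_K\zeta$ the \emph{coordinates}
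of~$\zeta$.  By~\eqref{eq:coordinates}, they identify $\ker\pi_0$ with
$W\oplus W\oplus W$.

\begin{lemma}
  \label{lem:types}
  Let $\zeta\in T^*M\otimes\Lambda^2T^*M$.
  \begin{enumerate}
  \item We have $R_I\cL_I\zeta=R_I\zeta$.  Moreover, $\cL_I\zeta=\zeta$ if
    and only if $R_J\zeta=R_K\zeta$.
  \item Each coordinate of $\zeta_H$ is the mean of the three coordinates
    of~$\zeta$.  In particular, the coordinates are equal for tensors of
    type~$H$ and have sum zero for tensors of type~$S^3H$.
  \item A three-form is determined by its coordinates.
  \end{enumerate}
\end{lemma}

\begin{proof}
  The operator $1-\cL_I=(1-I_{(23)})(1-I_{(13)})$ preserves
  $T^*M\otimes\Lambda^2T^*M$.  Its image is annihilated by $\pi_0$
  and~$R_I$, whilst \eqref{eq:signs} gives
  \begin{equation*}
    R_J(1-\cL_I)=2(R_J-R_K)=-R_K(1-\cL_I).
  \end{equation*}
  This proves~(i).  These identities and their cyclic permutations give
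  $R_A(3+\cL)=2(R_I+R_J+R_K)$, which is~(ii).  A three-form $\psi$ with zero
  coordinates is fixed by $I_{(23)}$, so $\cL_I\psi=3\psi$ by skew-symmetry.
  By~(i), $\psi=0$.
\end{proof}

The basis $I,J,K$ defines a local $\SP(n)$-structure.  Let $\hat\xi$ be its
intrinsic torsion, and put $b_A=-2R_A\hat\xi\in W$.  As $\pi_0\hat\xi=0$, we
have $\hat\xi_X=-\frac12\sum_Ab_A(AX)A$.  The equation
$\LC_XI=-[\hat\xi_X,I]$ now reads
\begin{equation}
  \label{eq:structure}
  \LC_XI=b_K(KX)J-b_J(JX)K,\detc,
\end{equation}
which is the structure equation of~\cite{MCS-aH}.  Evaluating $\LC\omega_I$
on $(-IX,-IY,-IZ)$ turns it into
\begin{equation}
  \label{eq:nabla}
  I\LC\omega_I=J_{(13)}b_K+K_{(13)}b_J,\detc
\end{equation}
So the triples $(b_A)$ and $(\LC\omega_A)$ determine each other.  Every
triple in $W$ occurs at a point of some manifold: given $\zeta\in\ker\pi_0$,
conjugate the standard structure at $x\in\mathbb R^{4n}$ by
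$\exp(-\zeta_x)$ to get $\hat\xi=\zeta$ at the origin.

Equation~\eqref{eq:structure} gives $\tr b_A=4nA\lambda_A$.  The tensor
$\xi$ is obtained from $\hat\xi$ by removing its $\sP(1)$-part, and this
amounts to removing the traces of the~$b_A$.  Therefore
\begin{equation}
  \label{eq:xi}
  \xi=-\tfrac12\sum_AA_{(13)}b^0_A,\qquad b^0_A=b_A-A\lambda_A\otimes g.
\end{equation}

\section{Inverting the exterior derivatives}
\label{sec:exterior}

For $w\in W$, let $P_Aw=\Alt(A_{(13)}w)$.  Writing $D_A=Ad\omega_A$ and
taking the cyclic sum of~\eqref{eq:nabla}, we have
\begin{equation}
  \label{eq:D}
  \begin{gathered}
    D_I=P_Jb_K+P_Kb_J,\\
    \beta_I=D_J+D_K=(P_J+P_K)b_I+P_I(b_J+b_K),\detc
  \end{gathered}
\end{equation}
To solve these equations, we compute the coordinates of~$P_Bw$.  Let
$\sigma w\in W$ be the image under $h$ of the tensor
$(X,Y,Z)\mapsto w(Z,X,Y)+w(Y,X,Z)$.

\begin{lemma}
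  \label{lem:key}
  On $W$ we have $R_AP_A=1-\sigma$, and $R_AP_B=\sigma$ for $B\ne A$.
\end{lemma}

\begin{proof}
  Put $\chi w(X,Y,Z)=w(Z,X,Y)-w(Y,X,Z)$.  In the sum
  \begin{equation*}
    P_Bw(X,Y,Z)=w(BX,Y,BZ)+w(BY,Z,BX)+w(BZ,X,BY)
  \end{equation*}
  the middle term equals $-w(BY,X,BZ)$, so
  \begin{equation}
    \label{eq:P}
    P_Bw=B_{(13)}w+B_{(23)}\chi w.
  \end{equation}
  Also $\chi w(AX,Y,AZ)=-w(AZ,X,AY)-w(Y,X,Z)$.  Replacing $(AY,AZ)$ by
  $(Y,Z)$ in the first term does not alter its image under~$h$.  Hence
  \begin{equation}
    \label{eq:chi}
    R_A\chi w=-\sigma w
  \end{equation}
  for every~$A$.  Now apply $R_A$ to \eqref{eq:P}, using \eqref{eq:signs}
  and~\eqref{eq:coordinates}.
\end{proof}

\begin{theorem}
  \label{thm:inversion}
  For every $n\geqslant1$, equations~\eqref{eq:D} define an isomorphism
  \begin{equation*}
    W\oplus W\oplus W\longrightarrow
    \Lambda_I^{\{2,1\}}\oplus\Lambda_J^{\{2,1\}}\oplus\Lambda_K^{\{2,1\}},
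    \qquad (b_A)\longmapsto(\beta_A).
  \end{equation*}
  Its inverse is given by
  \begin{equation}
    \label{eq:inversion}
    b_I=R_J\beta_I-R_ID_I
    =R_J\beta_I+\tfrac12R_I(\beta_I-\beta_J-\beta_K),\detc
  \end{equation}
  In particular, the $\beta_A$ determine the $\LC\omega_A$
  by~\eqref{eq:nabla} and $\xi$ by~\eqref{eq:xi}.
\end{theorem}

\begin{proof}
  Applying Lemma~\ref{lem:key} to \eqref{eq:D} gives
  \begin{gather}
    \label{eq:RD}
    R_ID_I=\sigma(b_J+b_K),\\
    \label{eq:Rbeta}
    R_J\beta_I=R_K\beta_I=b_I+\sigma(b_J+b_K).
  \end{gather}
  By \eqref{eq:Rbeta} and Lemma~\ref{lem:types}(i), $\beta_I$ lies in
  $\Lambda_I^{\{2,1\}}$.  Subtracting \eqref{eq:RD} from \eqref{eq:Rbeta}
  gives~\eqref{eq:inversion}, since $2D_I=\beta_J+\beta_K-\beta_I$.  The map
  is thus injective.  It is onto because
  $\dim\Lambda_A^{\{2,1\}}=2\cdot2n\binom{2n}2=\dim W$.
\end{proof}

The trace of \eqref{eq:inversion} is
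\begin{equation}
  \label{eq:lambda}
  4nI\lambda_I=2J\Lambda_J\beta_I+I\Lambda_I(\beta_I-\beta_J-\beta_K),\detc
\end{equation}

\section{The six components}
\label{sec:components}

Let $n>1$, and put $m=(2n+1)(n-1)$ and $\beta=\beta_I+\beta_J+\beta_K$.  As
in~\cite{MCS-torsion}, the $E$-parts of $\xi$ will be described by the
one-forms
\begin{equation*}
  \theta^\xi=-\tfrac n{6m}\inp{\xi_{e_i}e_i}\cdot,\qquad
  \theta^\xi_A=-\tfrac n{2m}\inp{A\xi_{e_i}Ae_i}\cdot.
\end{equation*}
From the $\beta_A$, using \eqref{eq:lambda}, we form
\begin{equation}
  \label{eq:nu}
  \nu^I_3=\tfrac1m\bigl((2n-1)J\Lambda_J\beta_I-I\Lambda_I\beta_I\bigr),
  \qquad \mu_I=\nu^I_3-2I\lambda_I,\detc
\end{equation}
Lastly, for a one-form $\theta$ we put
$s(\theta)=(2\sigma-\frac1n)(\theta\otimes g)\in W$.

\begin{theorem}[Mart\'\i n Cabrera \& Swann
  {\cite[Proposition~5.3]{MCS-torsion}}]
  \label{thm:components}
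  On an almost quaternion-Hermitian manifold of dimension $4n>4$, the
  components of $\xi$ are as follows.
  \begin{enumerate}
  \item $\xi_{33}$ is the three-form $\psi^{(3)}=\frac1{12}\beta^{(3)}$.
  \item $\xi_{3H}=\sum_AA_{(23)}\psi^{(3)}_A$ for unique forms
    $\psi^{(3)}_A\in\Lambda^3_0ES^3H\cap\Lambda_A^{\{2,1\}}$ with sum zero.
    Any one of them determines $\xi_{3H}$, and
    \begin{equation*}
      \psi^{(3)}_A=-\tfrac18\beta^{(3)}_A+\tfrac1{48}(3+\cL_A)\beta^{(3)}.
    \end{equation*}
  \item $\xi_{KH}=(3-\sum_AA_{(23)})\psi^{(K)}$ for a unique three-form
    $\psi^{(K)}\in KH$, namely $\psi^{(K)}=-\frac1{48}\beta^{(K)}$.
  \item $\xi_{K3}=\sum_AA_{(23)}\psi^{(K)}_A$ for unique three-forms
    $\psi^{(K)}_A\in KH$ with sum zero, namely
    $\psi^{(K)}_A=-\frac12\beta^{(K)}_A+\frac16\beta^{(K)}$.
  \item $\xi_{EH}=-2\sum_AA_{(13)}s(\theta^\xi)$, where $s$ is injective and
    \begin{equation*}
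      \theta^\xi=\tfrac n{24(2n-1)}(\mu_I+\mu_J+\mu_K).
    \end{equation*}
  \item $\xi_{E3}=\sum_AA_{(13)}s(\theta^\xi_A-\theta^\xi)$, and
    \begin{equation*}
      \theta^\xi_A=\tfrac n{4(n+1)}
      \bigl(\mu_A-\tfrac{n-1}{2(2n-1)}(\mu_I+\mu_J+\mu_K)\bigr).
    \end{equation*}
  \end{enumerate}
\end{theorem}

\begin{proof}
  We compare coordinates in $\ker\pi_0$.  By Lemma~\ref{lem:types}(ii), the
  coordinates of $\xi_{VH}$ all equal the mean of the $R_A\xi^{(V)}$, and
  those of $\xi_{V3}$ are the deviations from this mean.  The trace terms in
  \eqref{eq:xi} have type~$E$, so for $V=3,K$ equation~\eqref{eq:inversion}
  gives
  \begin{equation}
    \label{eq:xiV}
    R_I\xi^{(V)}=\tfrac14R_I\beta^{(V)}-\tfrac12(R_I+R_J)\beta_I^{(V)},\detc
  \end{equation}

  The expressions in (i)--(iv) all lie in $\ker\pi_0$.  For~(i), this is
  because $T^*M\otimes\sP(n)$ contains no copy of $S^3H$.  If
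  $\sum_A\psi_A=0$, then $\sum_AA_{(23)}\psi_A$ is annihilated by~$\pi_0$,
  as $\pi_0A_{(23)}=\pi_0$; by~\eqref{eq:signs} it has coordinates
  $2R_A\psi_A$.  Lastly, $(3-\sum_AA_{(23)})\psi=4(1-\pi_0)\psi$, and this
  has coordinates $4R_A\psi$.

  \emph{Parts \textup{(iii)} and~\textup{(iv)}.}  On three-forms in $KH$
  the maps $R_A$ agree with a single injective map~$R$, by
  Lemma~\ref{lem:types}.  By~\eqref{eq:L3} this applies to the
  $\beta^{(K)}_A$, and \eqref{eq:xiV} becomes
  \begin{equation*}
    R_A\xi^{(K)}=R\bigl(\tfrac14\beta^{(K)}-\beta^{(K)}_A\bigr)
    =4R\psi^{(K)}+2R\psi^{(K)}_A
  \end{equation*}
  for the stated forms.  The $\psi^{(K)}_A$ have sum zero, so the two terms
  are the mean and the deviation.  Uniqueness follows from the injectivity
  of~$R$.

  \emph{Parts \textup{(i)} and~\textup{(ii)}.}  For
  $\phi\in\Lambda^3_0ES^3H\cap\Lambda_A^{\{2,1\}}$, Lemma~\ref{lem:types}
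  gives
  \begin{equation}
    \label{eq:half}
    R_B\phi=-\tfrac12R_A\phi\quad(B\ne A),
  \end{equation}
  and hence $R_A\phi$ determines~$\phi$.  This proves uniqueness.  The
  stated forms $\psi^{(3)}_A$ lie in these spaces, since $3+\cL_A$ maps
  three-forms into $\Lambda_A^{\{2,1\}}$.  Their sum is zero, since
  $\cL\beta^{(3)}=-3\beta^{(3)}$.

  Put $r_A=R_A\beta^{(3)}_A$ and $r=r_I+r_J+r_K$.  Applying \eqref{eq:half}
  to each $\beta^{(3)}_B$ gives $R_A\beta^{(3)}=\frac32r_A-\frac12r$.  As
  $R_A\cL_A=R_A$, we get
  \begin{equation*}
    2R_A\psi^{(3)}_A=\tfrac16R_A\beta^{(3)}-\tfrac14r_A=-\tfrac1{12}r,
  \end{equation*}
  and \eqref{eq:xiV} becomes
  \begin{equation*}
    R_A\xi^{(3)}=\tfrac14R_A\beta^{(3)}-\tfrac14r_A
    =2R_A\psi^{(3)}_A+R_A\psi^{(3)}.
  \end{equation*}
  The first term on the right is independent of~$A$, and the second has sum
  zero.  They are therefore the coordinates of $\xi_{3H}$ and~$\xi_{33}$.
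  In particular, each $\psi^{(3)}_A$ determines~$\xi_{3H}$.

  \emph{Parts \textup{(v)} and~\textup{(vi)}.}  For $w\in W$ put
  $c(w)=w(e_i,e_i,\cdot)$, so that $\tr\sigma w=2c(w)$.  Write
  $u_A=c(b^0_A)$, $u=u_I+u_J+u_K$ and $l_A=A\lambda_A$.  We have
  $\xi_X=-\frac12\sum_Bb^0_B(BX)B$, and the vector $b^0_B(Be_i)Be_i$ is dual
  to~$u_B$.  Since $ABA$ is $-B$ for $B=A$ and is $B$ otherwise,
  \begin{equation}
    \label{eq:theta}
    \theta^\xi=\tfrac n{12m}u,\qquad\theta^\xi_A=\tfrac n{4m}(u-2u_A).
  \end{equation}
  Lemma~\ref{lem:key} gives $R_I\beta_I=2\sigma b_I+(1-\sigma)(b_J+b_K)$.
  Take half the trace of \eqref{eq:Rbeta} and of this equation, using
  $\frac12\tr b_A=2nl_A$ and $\frac12\tr\sigma b_A=l_A+u_A$:
  \begin{align*}
    J\Lambda_J\beta_I&=2nl_I+l_J+l_K+u_J+u_K,\\
    I\Lambda_I\beta_I&=2l_I+(2n-1)(l_J+l_K)+2u_I-u_J-u_K.
  \end{align*}
  Substituting in \eqref{eq:nu} and using \eqref{eq:theta}, we find
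  \begin{equation*}
    \mu_A=\tfrac2m\bigl(nu-(n+1)u_A\bigr)
    =\tfrac4n\bigl(3(n-1)\theta^\xi+(n+1)\theta^\xi_A\bigr).
  \end{equation*}
  As $\sum_A\theta^\xi_A=3\theta^\xi$, summing over $A$ gives the formula
  for~$\theta^\xi$, and that for $\theta^\xi_A$ follows.

  It remains to recover $\xi^{(E)}$ from these one-forms.  We have
  \begin{equation*}
    \sigma(\theta\otimes g)(X,Y,Z)=\tfrac14\sum_{q=1,I,J,K}
    \bigl(\theta(qZ)\inp X{qY}+\theta(qY)\inp X{qZ}\bigr),
  \end{equation*}
  which has trace $2\theta$ and is sent by $c$ to $(n-\frac12)\theta$.  Thus
  $s(\theta)$ is trace-free and $c(s(\theta))=\frac mn\theta$.
  By~\eqref{eq:EL2}, the trace-free part of $W$ contains just one copy
  of~$EH$.  This copy must be the image of~$s$, and $c$ vanishes on the
  other summands by Schur's Lemma.  Hence $(b^0_A)^{(E)}=\frac nms(u_A)$,
  and \eqref{eq:theta} gives
  \begin{equation*}
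    R_A\xi^{(E)}=-\tfrac n{2m}s(u_A)
    =-2s(\theta^\xi)+s(\theta^\xi_A-\theta^\xi).
  \end{equation*}
  Once more the two terms are the mean and the deviation.
\end{proof}

\begin{remark}
  In \cite{MCS-torsion}, $\nu^I_3$ first appears as a coefficient in
  \begin{equation*}
    \beta^{(E)}_I=-\tfrac12J\nu^I_3\wedge\omega_J
    -\tfrac12K\nu^I_3\wedge\omega_K
    +\tfrac1{2n-1}I(\nu^I_3-\nu^I_4)\wedge\omega_I.
  \end{equation*}
  This agrees with~\eqref{eq:nu}.  Indeed,
  $-B\nu\wedge\omega_B=P_B(\nu\otimes g)$, and by Lemma~\ref{lem:key} the
  contraction $A\Lambda_A$ sends this form to $(2n-1)\nu$ if $A=B$ and to
  $\nu$ otherwise.  So $I\Lambda_I\beta_I=\nu^I_4$ and
  $(2n-1)J\Lambda_J\beta_I=\nu^I_4+m\nu^I_3$.
\end{remark}

\section{Nijenhuis tensors and connections with torsion}
\label{sec:consequences}

We first put Theorem~\ref{thm:inversion} into the form of
\cite[Proposition~4.3]{MCS-torsion}.  The Nijenhuis tensor is
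$N_I(Y,Z)=[Y,Z]+I[IY,Z]+I[Y,IZ]-[IY,IZ]$, and we write
$N_I(X,Y,Z)=\inp X{N_I(Y,Z)}$.

\begin{proposition}
  \label{prop:N}
  For any adapted basis,
  \begin{align*}
    2N_I&=(\cL_I-1)J_{(23)}(Jd\omega_J-Kd\omega_K),\\
    2\LC\omega_I
    &=(1-I_{(23)})(d\omega_I+I_{(3)}J_{(1)}d\omega_J-J_{(1)}d\omega_K)\\
    &=(1-I_{(23)})(d\omega_I+I_{(3)}K_{(1)}d\omega_K+K_{(1)}d\omega_J),\\
    2nI\lambda_I
    &=I\Lambda_Kd\omega_J+\Lambda_Id\omega_I-\Lambda_Kd\omega_K.
  \end{align*}
\end{proposition}

\begin{proof}
  Put $w=b_J-b_K$ and
  \begin{equation*}
    Q=2(\pi_J-\pi_K)=(1-I_{(23)})J_{(23)}=-(1-I_{(23)})K_{(23)}.
  \end{equation*}
  We have $N_I(Y,Z)=F_YZ-F_ZY$ with $F_Y=I\LC_YI-\LC_{IY}I$.
  By~\eqref{eq:structure}, $F_Y=w(JY)J-w(KY)K$.  So \eqref{eq:coordinates}
  and \eqref{eq:chi} give
  \begin{equation}
    \label{eq:N}
    N_I=-Q\chi w=2J_{(13)}\sigma w-2K_{(13)}\sigma w.
  \end{equation}
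  By \eqref{eq:RD} and~\eqref{eq:Rbeta},
  $\sigma w=R_KD_K-R_JD_J=R_JD_K-R_KD_J$.  Using one of these expressions in
  each term of~\eqref{eq:N}, in the two possible orders, we get
  \begin{equation}
    \label{eq:N2}
    N_I=QD_K+I_{(13)}QD_J=-QD_J-I_{(13)}QD_K.
  \end{equation}
  Adding the two gives the formula for $2N_I$.

  By Lemma~\ref{lem:key}, $R_JD_I=b_K+\sigma w$ and $R_KD_I=b_J-\sigma w$.
  Hence \eqref{eq:nabla} and \eqref{eq:N} yield Gray's identity~\cite{Gray}
  in the form $2I\LC\omega_I=(1-I_{(23)})D_I-N_I$.
  Substitute~\eqref{eq:N2}, noting that $A_{(23)}D_A=A_{(1)}d\omega_A$ and
  that $I^{-1}=I_{(1)}$ on the image of $1-I_{(23)}$.  This gives both
  formul\ae\ for $\LC\omega_I$.

  The last formula is half the trace of $b_I=R_K\beta_I-R_ID_I$, since
  $\Lambda_A$ commutes with $A$ and anticommutes with $B\ne A$.
\end{proof}

A three-form $T$ defines a metric connection $\Nt=\LC+\frac12T$, where
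$T(X,Y,Z)=\inp X{T(Y,Z)}$.

\begin{proposition}
  \label{prop:T}
  For a three-form $T$ and one-forms $\gamma_I$, $\gamma_J$, $\gamma_K$, the
  following are equivalent:
  \begin{enumerate}
  \item $T=Id\omega_I+J(K\gamma_K)\wedge\omega_J
    +K(J\gamma_J)\wedge\omega_K$, etc.;
  \item $T\in\Lambda_A^{\{2,1\}}$ for each $A$, and
    $\Nt I=\gamma_K\otimes J-\gamma_J\otimes K$, etc.
  \end{enumerate}
\end{proposition}

\begin{proof}
  Put $b'_A=b_A-A\gamma_A\otimes g$.  Condition~(i) says that
  $P_Jb'_K+P_Kb'_J=T$, etc.  The tensor $\Nt-\LC$ has coordinates
  $-\frac12R_AT$, so $\Nt I$ is given by \eqref{eq:structure} with
  $b_A-R_AT$ in place of~$b_A$.  The equations for $\Nt$ in~(ii) therefore
  say that $b'_A=R_AT$.

  Assume~(i) and apply Theorem~\ref{thm:inversion} to the triple~$(b'_A)$.
  It shows that $2T\in\Lambda_A^{\{2,1\}}$ for each~$A$, so the $R_AT$ are
  equal, and that $b'_I=2R_JT-R_IT=R_IT$.  Conversely, under~(ii) the
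  $b'_A=R_AT$ are equal, so
  \begin{equation*}
    P_Jb'_K+P_Kb'_J=\Alt(\pi_J+\pi_K)T=\tfrac12(3-\cL_I)T=T.\qedhere
  \end{equation*}
\end{proof}

If $Id\omega_I=Jd\omega_J=Kd\omega_K$, we may take $\gamma_A=0$.  Then $\Nt$
preserves $I$, $J$ and~$K$, which are integrable by
Proposition~\ref{prop:N}, so the structure is HKT.  This is the sharpening
in \cite[\S6]{MCS-torsion} of the criterion of Grantcharov \&
Poon~\cite{Grantcharov-P}.  For general $\gamma_A$, condition~(ii) defines a
QKT connection in the sense of~\cite{Howe-OP}.  For $n>1$ there is at most
one such connection~\cite{Ivanov}, so local solutions patch together.
Eliminating $T$ from~(i) then gives the QKT criterion of
\cite[\S7]{MCS-torsion}.

\end{document}
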